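\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\title{The Query Complexity of Testing Submodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Seshadhri and Vondr\'ak showed that submodularity of $f\colon\{0,1\}^n\to\R$ can be tested with $2^{O(\sqrt n\log n)}$ queries, and Palit and Yoshida recently proved a lower bound of $2^{\Omega(\sqrt n)}$ for distances $\eps<10^{-8}$.
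We close the gap: for every fixed $\eps\in(0,1)$, the query complexity is $2^{\Theta(\sqrt n\log n)}$.
More generally, we determine the exponent up to a constant factor for all $\eps=\eps(n)$ bounded away from $1$.
The lower bound holds for adaptive testers with two-sided error, even on monotone functions with values in $\{0,1,\dots,n^3\}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A function $f\colon\{0,1\}^n\to\R$ is \emph{submodular} if
\[
f(x)+f(y)\ \ge\ f(x\vee y)+f(x\wedge y)\qquad\text{for all }x,y\in\{0,1\}^n,
\]
and it is \emph{$\eps$-far} from submodular if it disagrees with each submodular function on at least $\eps2^n$ points.
Let $Q(n,\eps)$ be the least number of value queries with which a randomized algorithm can tell these two cases apart with success probability $2/3$.
The algorithm may be adaptive and may err in both cases.

Seshadhri and Vondr\'ak~\cite{SV14} proved that $Q(n,\eps)\le 2^{O(\sqrt n\log n)}$ for constant $\eps$.
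Their \emph{square tester} checks the defining inequality on random two-dimensional faces of the cube.
Only polynomial lower bounds were known until Palit and Yoshida~\cite{PY26} showed that $Q(n,\eps)\ge 2^{\sqrt n/5}$ for $\eps<10^{-8}$ and infinitely many $n$.
They left open whether the logarithm in the exponent is necessary.

We show that it is, and we also determine the dependence on $\eps$.
With logarithms in base $2$, put
\begin{equation}\label{eq:Lambda}
\ell:=\min\{n,\ \log(2/\eps)\},\qquad \Lambda(n,\eps):=\sqrt{n\ell}\,\log(2n/\ell).
\end{equation}

\begin{theorem}\label{thm:main}
Fix $\delta\in(0,1)$. For all sufficiently large $n$ and all $\eps\in(0,1-\delta]$,
\[
Q(n,\eps)=2^{\Theta(\Lambda(n,\eps))},
\]
where the implied constants depend only on $\delta$.
In particular, $Q(n,\eps)=2^{\Theta(\sqrt n\log n)}$ for every fixed $\eps\in(0,1)$.
The lower bound holds even if the input is promised to be monotone with values in $\{0,1,\dots,n^3\}$.
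\end{theorem}

Our contribution is the lower bound.
The upper bound is attained by the square tester, and follows from the argument of~\cite{SV14} with a more careful choice of parameters (Appendix~\ref{app:upper}).
Thus adaptivity and two-sided error save at most a constant factor in the exponent.
The same is true of the promise that a nonsubmodular input must be changed at $99\%$ of its points.

Palit and Yoshida posed two further questions: whether a range of polynomial size allows polynomially many queries, and whether there is a nontrivial lower bound for testing $k$-submodularity.
Our construction answers both.

\begin{corollary}\label{cor:range}
Fix $\eps\in(0,1)$. For all sufficiently large integers $R\le n^{5/2}$, $\eps$-testing submodularity of functions $\{0,1\}^n\to\{0,\dots,R\}$ requires $2^{\Omega(R^{1/5}\log^{4/5}R)}$ queries.
This is superpolynomial in $n$ already for $R=\lceil\log^5n\rceil$.
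\end{corollary}

\begin{corollary}\label{cor:k}
Fix $k\ge2$ and $\delta\in(0,1)$. For all sufficiently large $n$ and all $\eps\in(0,1-\delta]$, $\eps$-testing $k$-submodularity of functions $\{0,\dots,k\}^n\to\R$ requires $2^{\Omega(\Lambda(n,\eps))}$ queries.
The same holds for monotone $k$-submodularity.
\end{corollary}

\subsection{Related work}

\paragraph{Testing in Hamming distance.}
The problem originates with Parnas, Ron and Rubinfeld~\cite{PRR03}, who treated two-dimensional grids.
On the hypercube, the upper bound stated in~\cite{SV14} is $(1/\eps)^{O(\sqrt n\log n)}$ for small $\eps$.
The best lower bound before~\cite{PY26} was $\Omega(n^2/\log n)$, due to Hatami and Vondr\'ak; see~\cite{PY26} for the history.
Our work builds directly on~\cite{PY26}.
We take from that paper the four slices, the crossed addresses, the quadratic base terms, the shared random table, and the plan of propagating changes and bounding their overlap by a second moment.
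Section~\ref{sec:overview} describes what we add.

\paragraph{Bounded ranges and other distances.}
Raskhodnikova and Yaroslavtsev~\cite{RY13} test submodularity of functions into $\{0,\dots,R\}$ with polynomially many queries when $\eps$ is constant and $R=O(\sqrt{\log n/\log\log n})$.
Their tester comes from a learning algorithm, and faster learning algorithms were given by Feldman, Kothari and Vondr\'ak~\cite{FKV13}.
For $[0,1]$-valued functions and $\ell_p$ distance, Blais and Bommireddi~\cite{BB17} showed that the number of queries need not depend on $n$.

\paragraph{Testing $k$-submodularity.}
Ward and \v{Z}ivn\'y~\cite{WZ16} characterized $k$-submodularity by two local conditions, and Haris and Palit~\cite{HP26} studied testers for each of them.
We point out a discrepancy.
The preprint~\cite{HP26} prints the exponent $\sqrt{n\log n}$, both when quoting~\cite{SV14} and for its own tester of the diminishing-returns condition.
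The exponent proved in~\cite{SV14} is $\sqrt n\,\log n$, and our proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:k} show that the smaller exponent is not attainable in either case.

\subsection{Open questions}

\paragraph{Distances tending to one.}
Our lower bound loses a factor depending on $\delta$ in the exponent.
Is $\log Q(n,1-\delta)=\Theta(\delta\sqrt n\log n)$ when $\delta\to0$ and $\delta\sqrt n\to\infty$?

\paragraph{The smallest hard range.}
By~\cite{RY13} and Corollary~\ref{cor:range}, testing becomes superpolynomially hard at a polylogarithmic range size.
We do not know the correct power of the logarithm.

\subsection{Technical overview}\label{sec:overview}

This subsection is informal, and the proofs do not rely on it.

\paragraph{The starting point.}
In~\cite{PY26}, an input is a triple $(X,Y,\tau)$, where $X$ and $Y$ are subsets of two ground sets of size $N\approx n/2$ and $\tau\in\{0,1\}^2$.
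Each of $X$ and $Y$ has an address made of $r$ parities and $r$ random bits.
The square obtained by varying $\tau$ can be violated only if the two addresses agree.
Such a pair $(X,Y)$ is called a center, and finding one takes $\Omega(2^{r/2})$ queries.
The parities are those of $r=\sqrt N$ disjoint blocks.
In each slice the function is modular on suitable subcubes with one free coordinate per block, so a change at a center forces changes throughout these subcubes.

A move of $\sqrt N$ coordinates has $\Theta(\sqrt N\log N)$ bits of entropy, so one would like to take $r$ of that order.
It does not help to extract $b$ bits from each block.
One can then repair all centers by adding the indicator that the first block has the prescribed $b$ bits, and this changes only about a $2^{-b}$ fraction of the values.

\paragraph{Overlapping checks.}
We replace the blocks by $r=\Theta(t\log(N/t))$ sparse random parity checks, where $t$ is of order $\sqrt{N\ell}$.
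Each check contains about a $1/t$ fraction of the coordinates, so one coordinate flips $\Theta(\log(N/t))$ parities on average.
The function is modular on any set of coordinates no two of which share a check.
We propagate changes along \emph{perfect matchings}: sets of $t$ coordinates that meet every check exactly once.
Flipping half of a perfect matching flips each parity with probability about $1/2$.
We therefore need to force changes near the middle layer of a subcube, and we prove a version of~\cite[Lemma~3.5]{SV14} that does so.

\paragraph{Propagating twice.}
One such move leaves a trace.
The flipped parities tell us that the flipped coordinates belong to the small set of coordinates all of whose checks were flipped.
For this reason we propagate a second time, along another perfect matching.
The parities flipped by either move then mask those flipped by the other.
In the second-moment calculation, two choices of matchings with $j$ common coordinates cost a factor $1+O((j+2)^2/t^2)$ per check.
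The absence of a term of order $j/t$ is what lets us afford $t\log(N/t)$ checks.
The resulting distance from submodularity is $e^{-O(t^2/N)}$.

\paragraph{Small range and large distance.}
The table in~\cite{PY26} hides a tiny shift among exponentially many values.
We use a table of bits and complement it in one slice, which keeps the range polynomial.
To push the distance toward $1$, we add $K$ copies of the function on disjoint sets of variables.
We show that the sign of a submodular function of $K$ bits has average sensitivity $O(K^{3/4})$.
It follows that the set on which the sum agrees with a submodular function is nearly invariant under suitable moves within one copy.
But our distance proof supplies such moves that leave this set with constant probability, so the set must be small.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Notation.}
We identify subsets of $[d]=\{1,\dots,d\}$ with points of $\{0,1\}^d$.
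The symbol $\oplus$ denotes symmetric difference, and $|\cdot|$ denotes size or Hamming weight.
For a tuple $x$, we write $x^{i\to v}$ for $x$ with its $i$-th entry replaced by $v$.
Monotone means nondecreasing.

\paragraph{Squares.}
Given $x\in\{0,1\}^d$ and $u\ne v$ with $x_u=x_v=0$, the \emph{square spanned by $u,v$} at $x$ has \emph{slack}
\[
f(x+e_u)+f(x+e_v)-f(x)-f(x+e_u+e_v).
\]
The square is \emph{violated} if its slack is negative.
It is standard that $f$ is submodular if and only if no square is violated, and if and only if every derivative $\partial_if(x):=f(x^{i\to1})-f(x^{i\to0})$ is nonincreasing in $x$; see~\cite[Section~2]{PY26}.
A function is \emph{modular} if all its slacks vanish.

\paragraph{Biased measures.}
For the sake of Corollary~\ref{cor:k}, we allow a fixed bias $p\in(0,1)$; Theorem~\ref{thm:main} needs only $p=1/2$.
Put $\eta:=\min\{p,1-p\}$.
On a cube of any dimension, $\mu$ denotes the product measure in which each bit equals $1$ with probability $p$.
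Let $\dist_p(f)$ be the minimum of $\mu(\{f\ne G\})$ over real-valued submodular $G$.
Restrictions of submodular functions to subcubes are submodular, so adding dummy variables does not change $\dist_p$.

For $L\colon\{0,1\}^d\to\R$, define the norm $\|L\|$ by
\[
\|L\|^2:=\sum_x L(x)^2/\mu(x).
\]
For a random point $V$, we write $\|V\|$ for the norm of its probability mass function.
By Cauchy--Schwarz, every function $h$ satisfies
\begin{equation}\label{eq:cs}
|\E\,h(V)|\ \le\ \|V\|\cdot\bigl(\E_{x\sim\mu}\,h(x)^2\bigr)^{1/2}.
\end{equation}
In particular, $\|V\|\ge1$.

\section{Lower Bound}\label{sec:lb}

We prove the following form of the lower bound.

\begin{theorem}\label{thm:lb}
Fix $p,\delta\in(0,1)$, let $n$ be sufficiently large, and let $\eps\in(0,1-\delta]$.
Suppose that an algorithm, given query access to a monotone $f\colon\{0,1\}^n\to\{0,\dots,n^3\}$, accepts with probability at least $2/3$ if $f$ is submodular and rejects with probability at least $2/3$ if $\dist_p(f)\ge\eps$.
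Then it makes $2^{\Omega(\Lambda(n,\eps))}$ queries, where the implied constant depends only on $p$ and $\delta$.
For fixed $\eps$, the bound $n^3$ on the values can be replaced by $O(n^{5/2}\log n)$.
\end{theorem}

Section~\ref{sec:construction} defines a YES and a NO distribution, and Section~\ref{sec:correctness} analyzes them.
Section~\ref{sec:amplification} derives and amplifies the distance bound.
Section~\ref{sec:indist} shows that few queries cannot separate the distributions, and finishes the proofs.

Until the parameters are chosen in Section~\ref{sec:indist}, implied constants depend only on $p$.
Let $N$ be sufficiently large, let $t$ be an even integer with $\sqrt N\le t\le N/12$, and put
\[
\lambda:=t^2/N\ge1,\qquad r:=\lfloor c\,t\ln(N/t)\rfloor .
\]
Here $c\in(0,\eta/12]$ is a constant that will be fixed in Section~\ref{sec:checks-proof}.
Note that $1\le r\le cN$.

\subsection{Construction}\label{sec:construction}

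\paragraph{Checks and frames.}
Given sets $M_1,\dots,M_r\subseteq[N]$, called \emph{checks}, define
\[
\pi(X):=\bigl(|X\cap M_i|\bmod 2\bigr)_{i\in[r]}\in\{0,1\}^r\qquad(X\subseteq[N]).
\]
Then $\pi(X\oplus X')=\pi(X)\oplus\pi(X')$.

Let $\Omega:=[6]\times[t]$, divided into the six \emph{groups} $\Omega_i:=\{i\}\times[t]$.
A \emph{frame} is an injection $\kappa\colon\Omega\to[N]$ such that every check contains exactly one element of $\kappa(\Omega_i)$, for each $i\in[6]$.
Thus a frame lists six disjoint perfect matchings.
The first four will serve for two rounds of propagation, and the last two for amplification.

A subset of a group is \emph{balanced} if its size is $t/2-1$, $t/2$ or $t/2+1$.
A set $T\subseteq\Omega$ is \emph{mixing} if each $T\cap\Omega_i$ is empty, balanced or equal to $\Omega_i$, and at least two of these six sets are balanced.
A mixing set has size at least $t-2\ge t/2$.
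For injections $\kappa,\kappa'\colon\Omega\to[N]$, define the \emph{overlap} $j(\kappa,\kappa'):=|\kappa(\Omega)\cap\kappa'(\Omega)|$ and the weight
\[
w_T(\kappa,\kappa'):=1+2^r\,\one\bigl[\pi(\kappa(T))=\pi(\kappa'(T))\bigr]+4^r\,\one\bigl[j(\kappa,\kappa')\ge t/2\bigr].
\]

\begin{lemma}[Good checks]\label{lem:checks}
There are checks $M_1,\dots,M_r$ with at least one frame such that, for every mixing $T$, two independent uniformly random frames $\kappa,\kappa'$ satisfy
\[
\E\bigl[\eta^{-j(\kappa,\kappa')}\,w_T(\kappa,\kappa')\bigr]\le\Delta_0,\qquad\text{where }\Delta_0=e^{O(\lambda)}.
\]
\end{lemma}

The proof is in Section~\ref{sec:checks-proof}. We fix such checks from now on.

\paragraph{The two distributions.}
The domain has $2N+2$ coordinates: two copies $A,B$ of $[N]$, whose elements are the \emph{control} coordinates, and two \emph{action} coordinates.
A point is written $(X,Y,\tau)$, with $X\subseteq A$, $Y\subseteq B$ and \emph{slice} $\tau\in\{0,1\}^2$.
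Choose three independent uniformly random maps
\[
\phi_A,\phi_B\colon2^{[N]}\to\{0,1\}^r,\qquad\theta\colon\{0,1\}^{2r}\to\{0,1\},
\]
and put $\theta^{(+1)}:=\theta$ and $\theta^{(-1)}:=1-\theta$.
As in~\cite{PY26}, the \emph{addresses} are
\[
\alpha(X):=(\pi(X),\phi_A(X)),\qquad\beta(Y):=(\phi_B(Y),\pi(Y)),
\]
and $(X,Y)$ is a \emph{center} if $\alpha(X)=\beta(Y)$.
A center is \emph{bad} if $\theta(\alpha(X))=0$.
Writing $s:=|X|+|Y|$, define
\begin{align*}
F_A&:=-2\sum_{i=1}^r\bigl(|X\cap M_i|+|Y|\bigr)^2, & H_A&:=|\pi(X)\oplus\phi_B(Y)|,\\
F_B&:=-2\sum_{i=1}^r\bigl(|Y\cap M_i|+|X|\bigr)^2, & H_B&:=|\phi_A(X)\oplus\pi(Y)|,
\end{align*}
and $J:=-12rN\,|\tau|\,s+36rN\,s+36rN^2\,|\tau|$.
For $\sigma\in\{+1,-1\}$, set
\[
F^{(\sigma)}(X,Y,\tau):=J+
\begin{cases}
F_A,&\tau=00,\\
F_A+\theta(\beta(Y))+H_A,&\tau=01,\\
F_B,&\tau=10,\\
F_B+\theta^{(\sigma)}(\alpha(X))-H_B,&\tau=11.
\end{cases}
\]
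The YES distribution is that of $F^{(+1)}$, and the NO distribution is that of $F^{(-1)}$.

\subsection{Correctness}\label{sec:correctness}

We first identify the violated squares. The following lemma is proved in Section~\ref{sec:slack-proof}.

\begin{lemma}\label{lem:slack}
Both functions $F^{(\sigma)}$ are monotone and take values in $\{0,\dots,90rN^2\}$.
A square of $F^{(\sigma)}$ is violated if and only if $\sigma=-1$ and the square is spanned by the two action coordinates at a bad center.
\end{lemma}

\begin{proposition}[Completeness]\label{prop:complete}
The function $F^{(+1)}$ is always submodular.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:slack}, it has no violated square.
\end{proof}

For soundness, we construct a well-spread random point at which any given submodular function differs from $F^{(-1)}$ with constant probability.
It comes with a reference point, which is needed only for amplification.
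Put $\gamma:=1/576$.

\begin{definition}[Certificate]\label{def:cert}
A \emph{$\Delta$-certificate} for $f\colon\{0,1\}^d\to\R$ is a pair of jointly distributed random points $P,P_0\in\{0,1\}^d$ such that:
\begin{enumerate}
\item[(i)] $\Pr[G(P)\ne f(P)\mid P_0=v]\ge\gamma$ for every submodular $G$ and every $v$ in the support of $P_0$;
\item[(ii)] each of $\|P\|^2$, $\|P_0\|^2$ and $\|P\vee P_0\|^2$ is at most $\Delta$.
\end{enumerate}
\end{definition}

\begin{proposition}[Soundness]\label{prop:sound}
With probability at least $2/5$, the function $F^{(-1)}$ has a $\Delta$-certificate, where $\Delta:=480\,\Delta_0^2/\eta^2=e^{O(\lambda)}$.
\end{proposition}

\begin{proof}
Let $D:=\{1,3\}\times[t/2]\subseteq\Omega$.
A \emph{framed set} is a pair $(X,\kappa)$ in which $\kappa$ is a frame and $X\subseteq[N]$ satisfies $X\cap\kappa(\Omega)=\kappa(D)$.
To sample a \emph{random framed set}, choose $\kappa$ uniformly among the frames, and then put each element outside $\kappa(\Omega)$ into $X$ independently with probability $p$.

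\paragraph{Propagating a change.}
Independently for $i=1$ and $i=3$, choose a uniformly random balanced set $W_i\subseteq\Omega_{i+1}$, and choose $T_i$ uniformly among the four sets
\begin{equation}\label{eq:moves}
\Omega_i\setminus D,\qquad\Omega_i\cap D,\qquad W_i,\qquad\Omega_i\cup W_i .
\end{equation}
Let $\bT:=T_1\cup T_3$. This set is always mixing, and it is disjoint from $\Omega_5\cup\Omega_6$.
Call $g\colon2^{[N]}\to\R$ \emph{admissible} if its slack is nonnegative on every square spanned by two coordinates that lie in no common check.

\begin{lemma}\label{lem:propagate}
If $(X,\kappa)$ is a framed set, $g$ is admissible and $g(X)\ne0$, then
\[
\Pr\bigl[g(X\oplus\kappa(\bT))\ne0\bigr]\ge1/144.
\]
\end{lemma}

We prove this in Section~\ref{sec:propagate-proof}.

\paragraph{Bounding the loads.}
Let $\omega=(X,\kappa,Y,\iota)$ consist of two independent random framed sets $(X,\kappa)$ and $(Y,\iota)$, and put
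\[
I(\omega):=4^r\,\one[(X,Y)\text{ is a center}],\qquad m:=\E_\omega I(\omega).
\]
For $T,T'\subseteq\Omega$ and a slice $\tau$, define the point
\[
\omega[T,T',\tau]:=\bigl(X\oplus\kappa(T),\ Y\oplus\iota(T'),\ \tau\bigr)
\]
and its \emph{load}
\[
L_{T,T',\tau}(z):=\E_\omega\bigl[I(\omega)\,\one[\omega[T,T',\tau]=z]\bigr].
\]
The number $m$ and the loads depend on $\phi:=(\phi_A,\phi_B)$ but not on $\theta$.

\begin{lemma}\label{lem:load}
We have $\Pr_\phi[m<1/2]\le1/10$.
If at least one of $T,T'$ is mixing, then $\E_\phi\|L_{T,T',\tau}\|^2\le\Delta_0^2/\eta^2$.
\end{lemma}

We prove this in Section~\ref{sec:load-proof}.

\paragraph{Defining the certificate.}
Let $T_0:=\{5,6\}\times[t/2]$.
Take a uniformly random slice $\tau$, with $\omega,\bT,\tau$ independent, and set
\[
P_0:=\omega[T_0,\emptyset,00],\qquad
P:=\begin{cases}\omega[\bT,\emptyset,\tau],&\tau\in\{00,01\},\\ \omega[\emptyset,\bT,\tau],&\tau\in\{10,11\}.\end{cases}
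\]
In a framed set, flipping a position in $D$ removes an element, and flipping any other position adds one.
Hence
\[
P\vee P_0=\begin{cases}\omega[(\bT\setminus D)\cup T_0,\ \emptyset,\ \tau],&\tau\in\{00,01\},\\ \omega[T_0,\ \bT\setminus D,\ \tau],&\tau\in\{10,11\}.\end{cases}
\]
Each of these five expressions has a mixing set as its first or second argument.
Let $L_1,L_2,L_3$ be the loads of $P$, $P_0$ and $P\vee P_0$, averaged over $\bT$ and $\tau$.
By Lemma~\ref{lem:load} and convexity, $\E_\phi\|L_i\|^2\le\Delta_0^2/\eta^2$.
Markov's inequality and a union bound show that, with probability at least $4/5$ over $\phi$,
\[
m\ge1/2\qquad\text{and}\qquad\|L_1\|^2+\|L_2\|^2+\|L_3\|^2\le30\,\Delta_0^2/\eta^2 .
\]
Fix such a $\phi$.
Replacing $\theta$ by $1-\theta$ exchanges the bad centers with the other centers.
So, with probability at least $1/2$ over $\theta$,
\[
\Pr_\omega[(X,Y)\text{ is a bad center}]\ \ge\ \tfrac12\cdot4^{-r}m\ \ge\ \tfrac14\cdot4^{-r}.
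\]
Fix such a $\theta$, and \emph{condition $\omega$ on $(X,Y)$ being a bad center}.
We claim that $(P,P_0)$ is now a $\Delta$-certificate.

The conditioning multiplies the probability of each $\omega$ by at most $4I(\omega)$.
Thus the mass functions of the three points are bounded pointwise by $4L_1$, $4L_2$ and $4L_3$, which gives~(ii).

For (i), let $G$ be submodular and fix $\omega$.
The action square at $(X,Y)$ is violated by Lemma~\ref{lem:slack}, so $G$ and $F^{(-1)}$ differ at $(X,Y,\tau^*)$ for some slice $\tau^*$.
Suppose that $\tau^*\in\{00,01\}$.
The function $Z\mapsto F^{(-1)}(Z,Y,\tau^*)$ is a modular function plus a sum of terms, each depending only on one of the sets $Z\cap M_i$.
Its slack therefore vanishes on two coordinates that lie in no common check.
It follows that
\[
g(Z):=G(Z,Y,\tau^*)-F^{(-1)}(Z,Y,\tau^*)
\]
is admissible, and $g(X)\ne0$.
Since $\tau=\tau^*$ with probability $1/4$, Lemma~\ref{lem:propagate} gives
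\[
\Pr[G(P)\ne F^{(-1)}(P)\mid\omega]\ge\tfrac14\cdot\tfrac1{144}=\gamma .
\]
If $\tau^*\in\{10,11\}$, the same argument applies with $X$ fixed and with the framed set $(Y,\iota)$.
As $P_0$ is determined by $\omega$, this proves (i).
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:checks}}\label{sec:checks-proof}

Choose the checks independently, putting each element of $[N]$ into each check independently with probability $1/(t+1)$.
Say that a check \emph{fits} an injection $\kappa$ if it contains exactly one element of each $\kappa(\Omega_i)$.
Let $\rho>0$ be the probability of this event, which does not depend on $\kappa$.

\paragraph{One check.}
The main estimate concerns a single random check $M$.

\begin{claim}\label{clm:one-check}
There is an absolute constant $C_0\ge6$ such that, for every mixing $T$ and all injections $\kappa,\kappa'$ with overlap $j$,
\begin{align*}
\Pr[M\text{ fits both}]&\le\rho^2\,e^{C_0(j+2)^2/t^2},\\
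\Pr\bigl[M\text{ fits both, and }|M\cap\kappa(T)|\equiv|M\cap\kappa'(T)|\ (\mathrm{mod}\ 2)\bigr]&\le\tfrac12\rho^2\,e^{C_0(j+2)^2/t^2}.
\end{align*}
\end{claim}

\begin{proof}
Let $U:=\kappa(\Omega)\cap\kappa'(\Omega)$ and $y:=j/t\in[0,6]$.
Conditioned on $M$ fitting $\kappa$, the set $S:=M\cap\kappa(\Omega)$ consists of one uniformly random element of each $\kappa(\Omega_i)$, chosen independently.
Under this conditioning, define for $H\subseteq U$
\[
a(H):=\Pr[S\cap U=H],\qquad b(H):=\E\bigl[(-1)^{|S\cap\kappa(T)|}\,\one[S\cap U=H]\bigr].
\]
Define $a'(H)$ and $b'(H)$ in the same way for $\kappa'$.
Let $q_+$ be the probability that $M$ fits both injections, and let
\[
q_-:=\E\bigl[(-1)^{|M\cap\kappa(T)|+|M\cap\kappa'(T)|}\,\one[M\text{ fits both}]\bigr].
\]
The two probabilities in the claim are $q_+$ and $(q_++q_-)/2$.

Given $M\cap U$, the sets $M\cap\kappa(\Omega)$ and $M\cap\kappa'(\Omega)$ are independent. Hence
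\[
q_+=\sum_{H\subseteq U}\frac{\rho\,a(H)\cdot\rho\,a'(H)}{\Pr[M\cap U=H]},\qquad
q_-=\sum_{H\subseteq U}\frac{\rho\,b(H)\cdot\rho\,b'(H)}{\Pr[M\cap U=H]}.
\]
The denominator equals $t^{-|H|}(1+1/t)^{-j}$, which is at least $t^{-|H|}e^{-y}$.

For every $H$ we have $|b(H)|\le a(H)\le\Pr[H\subseteq S]\le t^{-|H|}$.
Moreover,
\[
a(\emptyset)=\prod_{i=1}^6\Bigl(1-\frac{|U\cap\kappa(\Omega_i)|}{t}\Bigr)\le e^{-y}.
\]
The same bounds hold for $a'$ and $b'$.
Using $\binom jht^{-h}\le y^h/h!$, we get
\[
\frac{q_+}{\rho^2}\le e^y\Bigl(e^{-2y}+\sum_{h\ge1}\frac{y^h}{h!}\Bigr)=e^{-y}+e^{2y}-e^y=1+O(y^2),
\]
because the linear terms cancel and $y\le6$.

To bound $q_-$, suppose that $|H|\le1$.
Then $b(H)$ is a product of six factors, one per group, each of absolute value at most $1$.
If $H$ meets $\kappa(\Omega_i)$, then the $i$-th factor is $\pm1/t$.
Since $T$ is balanced in at least two groups, there is an $i$ such that $T\cap\Omega_i$ is balanced and $H$ does not meet $\kappa(\Omega_i)$.
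The factor for this $i$ is
\[
\frac1t\sum_{v\in\kappa(\Omega_i)\setminus U}(-1)^{\one[v\in\kappa(T)]}.
\]
The sum over all of $\kappa(\Omega_i)$ lies in $\{-2,0,2\}$, and at most $j$ terms are omitted.
Therefore $|b(H)|\le t^{-|H|}(j+2)/t$, and likewise for $b'$.
Using this bound for $|H|\le1$ and the bound $t^{-|H|}$ otherwise, we obtain
\[
\frac{|q_-|}{\rho^2}\le e^y\Bigl((1+y)\frac{(j+2)^2}{t^2}+\sum_{h\ge2}\frac{y^h}{h!}\Bigr)=O\Bigl(\frac{(j+2)^2}{t^2}\Bigr).
\]
The implied constants in both estimates are absolute, and the claim follows from $1+x\le e^x$.
\end{proof}

\paragraph{Summing over the overlap.}
We now fix $c:=\min\{\eta/12,\ 1/(24C_0)\}$.

\begin{claim}\label{clm:overlap}
The overlap $j$ of two independent uniformly random injections $\Omega\to[N]$ satisfies
\[
\E\bigl[\eta^{-j}\,e^{C_0r(j+2)^2/t^2}\bigr]\le e^{O(\lambda)}.
\]
\end{claim}

\begin{proof}
We have $(j+2)^2\le2j^2+8$. Also $r/t^2\le c$, because $\ln(N/t)\le N/t\le t$.
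Hence
\[
e^{C_0r(j+2)^2/t^2}\le2\,(N/t)^{j^2/(12t)}=2\,\bigl((N/t)^{j/(6t)}\bigr)^{j/2}\le2\,(1+j/\lambda)^{j/2}.
\]
The last step uses $x^a\le1+ax$ for $x>0$ and $a=j/(6t)\in[0,1]$.
By a union bound, the overlap takes a given value $j$ with probability at most $\binom{6t}j(6t/N)^j\le(36\lambda)^j/j!$.
So the expectation is at most $2\sum_{j\ge0}u_j$, where
\[
u_j:=\frac{(36\lambda/\eta)^j\,(1+j/\lambda)^{j/2}}{j!}.
\]
Put $C_1:=4e(36/\eta)^2$.
Two applications of $x^j/j!\le e^x$ give
\[
u_j^2=\frac{\bigl((36/\eta)^2\lambda\bigr)^j}{j!}\cdot\frac{(\lambda+j)^j}{j!}
\le4^{-j}e^{\lambda}\,\frac{(C_1\lambda)^j}{j!}\le4^{-j}e^{(1+C_1)\lambda}.
\]
Thus $2\sum_ju_j\le4e^{(1+C_1)\lambda/2}$, which is $e^{O(\lambda)}$ since $\lambda\ge1$.
\end{proof}

\paragraph{Choosing the checks.}
Permuting the positions within each group maps frames bijectively to frames and preserves overlaps.
So the expectation in Lemma~\ref{lem:checks} depends on $T$ only through the six sizes $|T\cap\Omega_i|$.
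It suffices to treat a family $\mathcal T$ of at most $5^6$ mixing sets, one for each possible list of sizes.
Let $\mathcal F$ be the random set of frames, and put
\[
\Sigma:=\sum_{T\in\mathcal T}\ \sum_{\kappa,\kappa'\in\mathcal F}\eta^{-j(\kappa,\kappa')}\,w_T(\kappa,\kappa').
\]
Each injection lies in $\mathcal F$ with probability $\rho^r$.
For fixed injections with overlap $j$, Claim~\ref{clm:one-check} and the independence of the checks give
\[
\E\bigl[\one[\kappa,\kappa'\in\mathcal F]\,w_T(\kappa,\kappa')\bigr]\le\rho^{2r}\,e^{C_0r(j+2)^2/t^2}\bigl(2+4^r\,\one[j\ge t/2]\bigr).
\]
Here $4^r\,\one[j\ge t/2]\le e^{6rj^2/t^2}$.
Claim~\ref{clm:one-check} remains true when its constant is increased, so we may assume that $C_0$ was chosen at least $6$ larger than that claim requires.
The left side is then at most $3\rho^{2r}e^{C_0r(j+2)^2/t^2}$.
Summing over $T,\kappa,\kappa'$ and applying Claim~\ref{clm:overlap}, we find that
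\[
\E\,\Sigma\le\Delta_0\,(\E|\mathcal F|)^2\le\Delta_0\,\E\bigl[|\mathcal F|^2\bigr]
\]
for some $\Delta_0=e^{O(\lambda)}$.
The variable $\Sigma-\Delta_0|\mathcal F|^2$ thus has nonpositive mean.
It vanishes when $\mathcal F$ is empty, and $\mathcal F$ is nonempty with positive probability.
Hence some choice of checks has $\mathcal F\ne\emptyset$ and $\Sigma\le\Delta_0|\mathcal F|^2$.
Dividing by $|\mathcal F|^2$ proves the lemma.\hfill$\square$

\subsubsection{Proof of Lemma~\ref{lem:slack}}\label{sec:slack-proof}

We adapt the case analysis of~\cite{PY26} to overlapping checks.
Call $\theta(\beta(Y))+H_A$ and $\theta^{(\sigma)}(\alpha(X))-H_B$ the \emph{random terms}.
They take values in $[0,r+1]$ and $[-r,1]$, respectively.

\paragraph{Two action coordinates.}
The terms $J$, $F_A$ and $F_B$ cancel, and the slack is
\[
|\alpha(X)\oplus\beta(Y)|+\theta(\beta(Y))-\theta^{(\sigma)}(\alpha(X)).
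\]
Away from centers it is at least $1+0-1=0$.
At a center it equals $0$ if $\sigma=+1$, and $2\theta(\alpha(X))-1$ if $\sigma=-1$.
The latter is negative exactly when the center is bad.

\paragraph{Two control coordinates.}
Within a slice, $J$ is modular.
Consider slices $00$ and $01$, and a square spanned by $u,v$.
The $i$-th summand of $F_A$ has slack $4$ if both coordinates increase $|X\cap M_i|+|Y|$, and slack $0$ otherwise.
This settles slice $00$. In slice $01$ there are three cases.
\begin{itemize}
\item Suppose that $u,v\in A$, and that $d$ checks contain both.
Then $F_A$ has slack $4d$.
The table value is constant on the square.
Each of the $d$ checks contributes $\pm2$ to the slack of $H_A$, and the other checks contribute $0$.
\item Suppose that $u\in A$ lies in $d$ checks and that $v\in B$.
Then $F_A$ has slack $4d$.
For any $Y$, adding $u$ changes the random term by at most $d$ in absolute value, so its slack is at least $-2d$.
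\item Suppose that $u,v\in B$.
Then $F_A$ has slack $4r$, and the random term has slack at least $-2(r+1)\ge-4r$.
\end{itemize}
In each case the total is nonnegative.
The same bounds apply in slices $10$ and $11$, with $A$ and $B$ exchanged.

\paragraph{One coordinate of each kind.}
Adding a control element changes each of $F_A$ and $F_B$ by an amount in $[-8rN,0]$.
So in every slice it changes $F^{(\sigma)}-J$ by an amount in $[-8rN-r-1,\ r+1]$.
The slack of $F^{(\sigma)}-J$ is a difference of two such changes, and is at least $-8rN-2(r+1)\ge-12rN$.
The slack of $J$ is $12rN$.

\paragraph{Monotonicity and range.}
Adding a control element increases $J$ by at least $12rN$, and decreases $F^{(\sigma)}-J$ by at most $10rN$.
Raising an action coordinate increases $J$ by at least $12rN^2$, and decreases $F^{(\sigma)}-J$ by at most $8rN^2+2r+1\le11rN^2$.
So $F^{(\sigma)}$ is monotone.
It is integer-valued, it vanishes at the bottom point, and it is at most $88rN^2+1$ at the top point.\hfill$\square$

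\subsubsection{Proof of Lemma~\ref{lem:propagate}}\label{sec:propagate-proof}

Seshadhri and Vondr\'ak~\cite[Lemma~3.5]{SV14} showed that a submodular function that is positive at the bottom of a cube is nonzero on half of the cube.
We need to find nonzero values in the three middle layers.

\begin{claim}\label{clm:middle}
Let $h\colon2^{[t]}\to\R$ be submodular with $h(\emptyset)>0$.
Then $h(W)\ne0$ for at least a third of the sets $W$ with $\bigl||W|-t/2\bigr|\le1$.
\end{claim}

\begin{proof}
For a set $W$, let $i(W)$ be the least $i$ such that $\partial_ih(W\cap[i-1])<0$, if there is one.
Suppose that $h(W)=0$.
Then $i=i(W)$ exists, since $h$ decreases at some step of the chain $\emptyset,W\cap[1],\dots,W\cap[t]$.
Put $W^*:=W\oplus\{i\}$.
Submodularity gives $\partial_ih(W)<0$, so $h(W^*)\ne0$.
The sets $W$ and $W^*$ agree on $[i-1]$, so $i(W^*)=i$.
Hence the map $W\mapsto W^*$ is injective on the zeros of $h$.

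Send each set $W$ of size $t/2$ to itself if $h(W)\ne0$, and to $W^*$ otherwise.
This produces $\binom t{t/2}$ distinct sets in the three middle layers on which $h$ is nonzero.
These layers contain at most $3\binom t{t/2}$ sets.
\end{proof}

Let $i\in\{1,3\}$, and let $Z$ be a set that agrees with $X$ on $\kappa(\Omega_i\cup\Omega_{i+1})$ and has $g(Z)\ne0$.
We show that
\begin{equation}\label{eq:round}
\Pr[g(Z\oplus\kappa(T_i))\ne0]\ge1/12 .
\end{equation}
The split according to the sign of $g(Z)$ follows~\cite{PY26}.
Put $\Gamma:=\kappa(\Omega_i)$ and $\Gamma':=\kappa(\Omega_{i+1})$.
No two elements of $\Gamma$ lie in a common check, so $g$ is submodular on every subcube whose set of free coordinates is $\Gamma$.
The same holds for $\Gamma'$.
Note that $Z\cap\Gamma'=\emptyset$.

If $g(Z)>0$, then by Claim~\ref{clm:middle} the third move in~\eqref{eq:moves} reaches a nonzero value with probability at least $1/3$.
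If $g(Z)<0$, we use
\[
g(Z)+g(Z\oplus\Gamma)\ge g(Z\cup\Gamma)+g(Z\setminus\Gamma).
\]
The sets $Z\cup\Gamma$ and $Z\setminus\Gamma$ are the results of the first two moves in~\eqref{eq:moves}.
If $g$ vanishes at both, then $g(Z\oplus\Gamma)>0$.
In that case Claim~\ref{clm:middle} shows that the fourth move reaches a nonzero value with probability at least $1/3$.
So one of the four moves always succeeds with probability at least $1/3$, which proves~\eqref{eq:round}.

Apply~\eqref{eq:round} with $i=1$ and $Z=X$.
On success, apply it again with $i=3$ and $Z=X\oplus\kappa(T_1)$.
Both rounds succeed with probability at least $1/144$.\hfill$\square$

\subsubsection{Proof of Lemma~\ref{lem:load}}\label{sec:load-proof}

Let $\omega'=(X',\kappa',Y',\iota')$ be an independent copy of $\omega$.
The pair $(X,Y)$ is a center exactly when $\phi_A(X)=\pi(Y)$ and $\phi_B(Y)=\pi(X)$.
Hence $\E_\phi I(\omega)=1$.
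Counting the distinct entries of $\phi$ that are prescribed, we see that $\E_\phi[I(\omega)I(\omega')]$ is always at most $4^r$, and that
\begin{equation}\label{eq:pair}
\E_\phi[I(\omega)I(\omega')]=
\begin{cases}
1,&X\ne X',\ Y\ne Y',\\
2^r\,\one[\pi(X)=\pi(X')],&X\ne X',\ Y=Y'.
\end{cases}
\end{equation}

\paragraph{The total weight.}
Given $\kappa$, the set $X$ has $N-6t\ge N/2$ independent $p$-biased coordinates.
So $\Pr[X=X']\le(1-\eta)^{N/2}$, and likewise for $Y$.
Since $r\le\eta N/12$,
\[
\Var_\phi(m)\le2\cdot4^re^{-\eta N/2}\le2e^{-\eta N/4}.
\]
As $\E_\phi m=1$, Chebyshev's inequality gives $\Pr_\phi[m<1/2]\le1/10$ for large $N$.

\paragraph{The loads.}
By symmetry, assume that $T$ is mixing.
Write $Z:=X\oplus\kappa(T)$ and $V:=Y\oplus\iota(T')$, and define $Z',V'$ from $\omega'$ in the same way.
Expanding the square gives
\begin{equation}\label{eq:expand}
\E_\phi\|L_{T,T',\tau}\|^2=\frac1{\mu(\tau)}\,\E_{\omega,\omega'}\Bigl[\E_\phi[I(\omega)I(\omega')]\cdot\frac{\one[Z=Z']}{\mu(Z)}\cdot\frac{\one[V=V']}{\mu(V)}\Bigr].
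\end{equation}
Suppose that $Z=Z'$, so that $X\oplus X'=\kappa(T)\oplus\kappa'(T)$.
Then $\pi(X)=\pi(X')$ is equivalent to $\pi(\kappa(T))=\pi(\kappa'(T))$.
Also, $X=X'$ forces $\kappa(T)=\kappa'(T)$, and hence $j(\kappa,\kappa')\ge|T|\ge t/2$.
By~\eqref{eq:pair} and the general bound $4^r$, we conclude that
\[
\E_\phi[I(\omega)I(\omega')]\le w_T(\kappa,\kappa')\qquad\text{whenever }Z=Z'.
\]

Now fix the four frames.
The sets $Z,Z',V,V'$ are then independent, and each has independent coordinates.
The conditional expectation of $\one[Z=Z']/\mu(Z)$ is
\[
\prod_{v\in[N]}\ \sum_{b\in\{0,1\}}\frac{\Pr[Z_v=b]\,\Pr[Z'_v=b]}{\mu(b)}.
\]
Unless $v\in\kappa(\Omega)\cap\kappa'(\Omega)$, one of $Z_v,Z'_v$ is $p$-biased, and the factor for $v$ equals $1$.
Each remaining factor is at most $1/\eta$.
So the product is at most $\eta^{-j(\kappa,\kappa')}$, and the same argument applies to $V,V'$.
Substituting in~\eqref{eq:expand} and using $\mu(\tau)\ge\eta^2$, we obtain
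\[
\E_\phi\|L_{T,T',\tau}\|^2\le\eta^{-2}\cdot\E\bigl[\eta^{-j(\kappa,\kappa')}w_T(\kappa,\kappa')\bigr]\cdot\E\bigl[\eta^{-j(\iota,\iota')}\bigr].
\]
Since $w_T\ge1$, Lemma~\ref{lem:checks} bounds each of the two expectations by $\Delta_0$.\hfill$\square$

\subsection{Distance amplification}\label{sec:amplification}

For $f\colon\{0,1\}^d\to\R$, define $f^{\oplus K}\colon(\{0,1\}^d)^K\to\R$ by $f^{\oplus K}(x_1,\dots,x_K):=\sum_if(x_i)$.
This operation preserves submodularity and monotonicity.

\begin{proposition}\label{prop:amplify}
If $f$ has a $\Delta$-certificate, then for every $K\ge1$,
\[
\dist_p(f)\ge\frac{\gamma^2}{\Delta}\qquad\text{and}\qquad\dist_p(f^{\oplus K})\ge1-\frac{11\Delta}{\gamma K^{1/8}}.
\]
\end{proposition}

We need a bound on average sensitivity.
Its proof adapts the sign-of-derivative argument used for polynomial threshold functions by Diakonikolas, Raghavendra, Servedio and Tan~\cite{DRST09} and by Harsha, Klivans and Meka~\cite{HKM09}.
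We take $\sgn(0)=0$.

\begin{lemma}\label{lem:sensitivity}
If $h\colon\{0,1\}^K\to\R$ is submodular, and $z\in\{0,1\}^K$ and $i\in[K]$ are independent and uniform, then
\[
\Pr\bigl[\sgn h(z^{i\to0})\ne\sgn h(z^{i\to1})\bigr]\le3K^{-1/4}.
\]
\end{lemma}

\begin{proof}
Put $\psi:=\sgn h$, $s_i:=\sgn\partial_ih$, $\chi_i(z):=2z_i-1$ and $\Phi:=\sum_i\chi_is_i$.
Each $s_i$ is nonincreasing and does not depend on $z_i$, and $|\partial_i\psi|=s_i\,\partial_i\psi$.
Taking expectations over $z$, we get
\[
\sum_i\E|\partial_i\psi|=2\,\E[\psi\Phi]\le2\,(\E\,\Phi^2)^{1/2}.
\]
For $i\ne j$, both $\partial_js_i$ and $\partial_is_j$ lie in $[-2,0]$.
Averaging first over $z_i$ and $z_j$ gives
\[
\E[\chi_i\chi_js_is_j]=\tfrac14\,\E[\partial_js_i\cdot\partial_is_j]\le-\tfrac12\,\E[\partial_js_i]=-\E[\chi_js_i].
\]
For each $i$, the sum of the right side over $j\ne i$ is at most $\E\bigl|\sum_{j\ne i}\chi_j\bigr|\le\sqrt K$.
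Hence $\E\,\Phi^2\le K+K^{3/2}\le2K^{3/2}$, and so $\sum_i\E|\partial_i\psi|\le3K^{3/4}$.
Finally, $|\partial_i\psi|\ge1$ whenever the two signs differ.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:amplify}]
Let $(P,P_0)$ be the certificate.
For submodular $G$ on $\{0,1\}^d$, inequality~\eqref{eq:cs} gives
$\gamma\le\Pr[G(P)\ne f(P)]\le\sqrt{\Delta\,\mu(\{G\ne f\})}$.
This is the first bound.

For the second, let $G$ be submodular on $(\{0,1\}^d)^K$, and let $u$ be the indicator of the set $\{G=f^{\oplus K}\}$.
Take $x\sim\mu$ and a uniform $i\in[K]$, independent of each other and of the certificate.
We must bound $a:=\E\,u(x)$.

\paragraph{Resampling one copy.}
Let $u_i(v):=\E_x\,u(x^{i\to v})-a$.
The variables $u_i(x_i)$ are the projections of $u-a$ onto mutually orthogonal subspaces of $L^2(\mu)$, so $\sum_i\E_{v\sim\mu}\,u_i(v)^2\le1$.
Applying~\eqref{eq:cs} to each $u_i$ and averaging over $i$ gives
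\[
\Pr[u(x^{i\to P_0})=1]\ge a-\sqrt{\Delta/K}.
\]
For fixed $x$ and $i$, the function $v\mapsto G(x^{i\to v})-\sum_{j\ne i}f(x_j)$ is submodular.
It agrees with $f$ at $v$ exactly when $u(x^{i\to v})=1$.
Definition~\ref{def:cert}(i) therefore yields
\begin{equation}\label{eq:leave}
\Pr\bigl[u(x^{i\to P_0})\ne u(x^{i\to P})\bigr]\ge\gamma\bigl(a-\sqrt{\Delta/K}\bigr).
\end{equation}

\paragraph{Moves between comparable points.}
Let $V\le V'$ be a random pair of points of $\{0,1\}^d$, independent of $(x,i)$, with $\|V\|^2,\|V'\|^2\le\Delta$.
We claim that
\begin{equation}\label{eq:stay}
\Pr\bigl[u(x^{i\to V})\ne u(x^{i\to V'})\bigr]\le5\Delta K^{-1/8}.
\end{equation}
Put $b:=K^{1/8}$.
The density $\Pr[V=v]/\mu(v)$, evaluated at $v=V$, has mean $\|V\|^2$.
So it exceeds $b$ with probability at most $\Delta/b$, and likewise for $V'$.
Delete from the law of $(V,V')$ all pairs at which either density exceeds $b$.
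This removes mass at most $2\Delta/b$, and leaves a measure $\xi$ whose marginals $\xi_0,\xi_1$ are at most $b\mu$ pointwise.

Form $\xi^*$ from $\xi/b$ by adding, for every $v$, the nonnegative mass $\mu(v)-(\xi_0(v)+\xi_1(v))/(2b)$ to the pair $(v,v)$.
Then $\xi^*$ is a probability distribution on pairs $v^0\le v^1$, the average of its two marginals is $\mu$, and $\xi\le b\,\xi^*$.

Draw $K$ independent pairs $(v_j^0,v_j^1)$ from $\xi^*$.
For $z\in\{0,1\}^K$, put
\[
v^z:=(v_1^{z_1},\dots,v_K^{z_K}),\qquad h(z):=G(v^z)-\sum_jf(v_j^{z_j}).
\]
The map $z\mapsto v^z$ preserves joins and meets, and the subtracted sum is modular in $z$.
Hence $h$ is submodular.
Moreover, $h(z)=0$ exactly when $u(v^z)=1$.
For uniform $z$, the entries $v_j^{z_j}$ with $j\ne i$ are independent samples from $\mu$, and are independent of the $i$-th pair.
Averaging Lemma~\ref{lem:sensitivity} over the $K$ pairs thus gives
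\[
\Pr_{x,\,i,\,(v^0,v^1)\sim\xi^*}\bigl[u(x^{i\to v^0})\ne u(x^{i\to v^1})\bigr]\le3K^{-1/4}.
\]
So the probability in~\eqref{eq:stay} is at most $2\Delta/b+3bK^{-1/4}\le5\Delta K^{-1/8}$, as claimed.

\paragraph{Combining the bounds.}
Apply~\eqref{eq:stay} to the pairs $P_0\le P\vee P_0$ and $P\le P\vee P_0$.
By a union bound, the left side of~\eqref{eq:leave} is at most $10\Delta K^{-1/8}$.
Since $\Delta\ge1$,
\[
a\le\sqrt{\Delta/K}+\frac{10\Delta}{\gamma K^{1/8}}\le\frac{11\Delta}{\gamma K^{1/8}}.\qedhere
\]
\end{proof}

\subsection{Indistinguishability}\label{sec:indist}

The next lemma is the collision argument of~\cite{PY26}, applied to a table of bits.

\begin{lemma}\label{lem:indist}
For every algorithm that makes at most $q$ queries, the acceptance probabilities on the random functions $F^{(+1)}$ and $F^{(-1)}$ differ by at most $q^2/2^r$.
\end{lemma}

\begin{proof}
By averaging over its coins, we may assume that the algorithm is deterministic.
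We give it more information than it asks for.
A query $(X,Y,01)$ reveals $\beta(Y)$ and $\theta(\beta(Y))$, and a query $(X,Y,11)$ reveals $\alpha(X)$ and $\theta^{(\sigma)}(\alpha(X))$.
These data determine the answer by a rule that does not involve $\sigma$.
The answers in slices $00$ and $10$ are known in advance.
A \emph{collision} occurs when the same address has been revealed in both slice $01$ and slice $11$.

Sample each entry of $\phi_A$, $\phi_B$ and $\theta$ when it is first needed.
Until a collision occurs, each revealed bit either repeats a bit revealed at the same address in the same slice, or is a fresh uniform bit.
This holds for both values of $\sigma$.
So the two runs can be coupled to agree until the first collision.

A query $(X,Y,01)$ can cause the first collision only if $Y$ has not appeared in an earlier query to slice $01$.
In that case $\phi_B(Y)$ is a fresh uniform string.
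A collision requires it to equal the first half of one of at most $q$ earlier addresses, which has probability at most $q/2^r$.
The same holds in slice $11$, with $\phi_A(X)$ and second halves.
A union bound over the queries finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $C_2=C_2(p)$ be such that the number $\Delta$ of Proposition~\ref{prop:sound} satisfies $\gamma^2/\Delta\ge2^{-C_2\lambda}$.
Fix $a\in(0,1/24]$ with $C_2a^2\le1/2$, and recall $\ell$ and $\Lambda=\Lambda(n,\eps)$ from~\eqref{eq:Lambda}.
We choose $K$, $N$ and $t$ in two cases.

\emph{Case $\ell\ge4/a^2$.}
Take $K:=1$ and $N:=\lfloor n/2\rfloor-1\ge n/3$, and let $t$ be the largest even integer not exceeding $a\sqrt{N\ell}$.
Then
\[
\sqrt N\le\tfrac a2\sqrt{N\ell}\le t\le a\sqrt3\,N\le N/12 .
\]
Also $N/t\ge24\sqrt{N/\ell}\ge\sqrt{2n/\ell}$, so $r=\Omega(\Lambda)$.
We have $\lambda\le a^2\ell$.
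By Proposition~\ref{prop:amplify}, a $\Delta$-certificate therefore gives distance at least $2^{-\ell/2}\ge2^{1-\ell}\ge\eps$.

\emph{Case $\ell<4/a^2$.}
We will let $t$ be the least even integer that is at least $\sqrt N$.
Then $\lambda\le4$, so $\Delta$ is bounded by a constant that does not depend on $N$.
Choose a constant $K=K(p,\delta)$ with $11\Delta/(\gamma K^{1/8})\le\delta$, and take $N:=\lfloor n/(2K)\rfloor-1$.
Then $r=\Omega(\sqrt n\log n)=\Omega(\Lambda)$.
By Proposition~\ref{prop:amplify}, a $\Delta$-certificate gives distance at least $1-\delta\ge\eps$ for the sum of $K$ copies.

In both cases, let $f^{(\sigma)}$ be $(F^{(\sigma)})^{\oplus K}$, padded with dummy variables to dimension $n$.
By Lemma~\ref{lem:slack}, it is monotone, and its values are integers between $0$ and $90KrN^2\le23rn^2\le n^3$.
For fixed $\eps$ we have $r=O(\sqrt n\log n)$, so the values are $O(n^{5/2}\log n)$.
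By Propositions~\ref{prop:complete} and~\ref{prop:sound}, $f^{(+1)}$ is always submodular, and $\dist_p(f^{(-1)})\ge\eps$ with probability at least $2/5$.

Suppose that the given algorithm makes $q$ queries.
Taking the majority of a constant number of runs reduces its error to $1/10$.
It then accepts $f^{(+1)}$ with probability at least $0.9$, and accepts $f^{(-1)}$ with probability at most $\frac35+\frac25\cdot\frac1{10}=0.64$.
A query to $f^{(\sigma)}$ can be answered with $K$ queries to $F^{(\sigma)}$.
Lemma~\ref{lem:indist} now gives $Kq=\Omega(2^{r/2})$.
Since $K$ is constant and $\Lambda\ge\sqrt n$, we conclude that $q\ge2^{\Omega(\Lambda)}$.
\end{proof}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:lb} with $p=1/2$, together with Proposition~\ref{prop:upper} in the appendix.

\begin{proof}[Proof of Corollary~\ref{cor:range}]
Choose $n'\le n$ of order $(R/\log R)^{2/5}$, small enough that the bound $O((n')^{5/2}\log n')$ in Theorem~\ref{thm:lb} is at most $R$.
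By adding dummy variables, a tester in dimension $n$ gives one in dimension $n'$.
It therefore makes $2^{\Omega(\sqrt{n'}\log n')}=2^{\Omega(R^{1/5}\log^{4/5}R)}$ queries.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:k}]
By~\cite[Theorem~7]{WZ16}, a function $G\colon\{0,\dots,k\}^n\to\R$ is $k$-submodular if and only if it satisfies the following two conditions.
\begin{enumerate}
\item[(a)] For every $s\in[k]^n$, the function $z\mapsto G(s_1z_1,\dots,s_nz_n)$ on $\{0,1\}^n$ is submodular.
\item[(b)] If $x_i=0$ and $b,b'\in[k]$ are distinct, then $G(x^{i\to b})+G(x^{i\to b'})\ge2G(x)$.
\end{enumerate}
Monotonicity here means that $G(x^{i\to b})\ge G(x)$ whenever $x_i=0$. It implies (b).

For a monotone $f\colon\{0,1\}^n\to\R$, put $\tilde f(x):=f(\{i:x_i\ne0\})$.
If $f$ is submodular, then $\tilde f$ is monotone and satisfies (a), so it is monotone $k$-submodular.
Now let $p:=k/(k+1)$.
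If $s\in[k]^n$ is uniform and $z\sim\mu$ is independent of $s$, then $(s_1z_1,\dots,s_nz_n)$ is uniform on $\{0,\dots,k\}^n$, and the value of $\tilde f$ there is $f(z)$.
Conditioning on $s$ shows that every $G$ satisfying (a) differs from $\tilde f$ on at least a $\dist_p(f)$ fraction of the domain.
A query to $\tilde f$ costs one query to $f$, so Theorem~\ref{thm:lb} applies.
\end{proof}

\section*{AI Disclosure}

This paper, including its proofs, was produced by an AI system.

\appendix

\section{The Square Tester}\label{app:upper}

We give the repair argument of Seshadhri and Vondr\'ak~\cite[Lemmas~2.2 and~2.3]{SV14}, with the parameters needed for Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:upper}
For all $n\ge2$ and $\eps\in(0,1)$, submodularity has a nonadaptive $\eps$-tester with one-sided error that makes $2^{O(\Lambda(n,\eps))}$ queries.
\end{proposition}

\begin{proof}
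If $\ell=n$, then $\Lambda=n$ and we query every point.
Otherwise $\eps=2^{1-\ell}$ and $1<\ell<n$.
Put $w:=\sqrt{n\ell}$, and call a point $y$ \emph{central} if $\bigl||y|-n/2\bigr|\le w$.
By Hoeffding's inequality, the fraction of points that are not central is at most $2e^{-2\ell}\le\eps/2$.

Let $f$ be $\eps$-far from submodular.
To each violated square, with bottom $x$ and top $x'$, assign the function $y\mapsto-\one[y\le x]$ if $|x|\le n/2$, and the function $y\mapsto-\one[y\ge x']$ otherwise.
Both functions are submodular and have slack $1$ on that square.
Adding to $f$ a large multiple of the sum of the assigned functions therefore makes it submodular.

A central point in the support of an assigned function is within Hamming distance $w$ of the corresponding $x$.
So each violated square accounts for at most $\sum_{i\le w}\binom ni\le(en/w)^w$ changed central points.
At least $\eps2^{n-1}$ central points must change, so $f$ has at least $\eps2^{n-1}(en/w)^{-w}$ violated squares.
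There are at most $n^22^{n-3}$ squares in all.
A sample of $O\bigl(n^2(en/w)^w/\eps\bigr)$ uniformly random squares thus contains a violated one with probability at least $2/3$, and the tester rejects exactly in that case.
The logarithm of the number of queries is
\[
O\Bigl(\log n+\ell+\sqrt{n\ell}\,\log\bigl(e\sqrt{n/\ell}\bigr)\Bigr)=O(\Lambda(n,\eps)).\qedhere
\]
\end{proof}

\end{document}
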